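\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate,hyperref}

\newcommand{\class}{\mathsf}
\newcommand{\alg}{\mathbf}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\range}[1]{[#1]}
\newcommand{\card}[1]{| #1 |}
\newcommand{\supp}[1]{\| #1 \|}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\bsubseteq}[1]{\subseteq_{#1}}
\newcommand{\True}{\mathsf{1}}
\newcommand{\False}{\mathsf{0}}
\newcommand{\Eps}{\mathrm{E}}
\newcommand{\BAm}[1]{\mathbb{B}_{#1}}
\newcommand{\fg}[2]{[#2]_{#1}}
\newcommand{\DLclass}[1]{\class{DL}_{#1}}
\newcommand{\BAclass}[1]{\class{BA}_{#1}}
\newcommand{\SLclass}[1]{\class{SL}_{#1}}
\newcommand{\Sub}[1]{\alg{Sub}_{#1}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\DeclareMathOperator{\Fg}{Fg}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
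\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Lattices of filter classes of upsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A filter class is a class of upsets closed under homomorphic preimages and intersections. P\v{r}enosil showed that the finitary filter classes of upsets of distributive lattices form a chain, given by the $n$-filters, and that the same holds for Boolean algebras among classes generated by prime upsets. We remove the hypotheses of finitarity and primality. The filter classes of upsets of distributive lattices form a large coframe into which every coframe embeds. The finitary filter classes of upsets of Boolean algebras correspond to closed classes of finite hypergraphs, and the lattice of finitary filter classes over any locally finite variety embeds into theirs. Among them, the $n$-filters form the only non-trivial classes which are both finitely generated and finitely axiomatizable. We also refute the conjectured classification for meet semilattices, and we show that the least number of implications which axiomatize residually finite upsets is the dominating number.
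\end{abstract}

\maketitle

\section{Introduction}

  Lattice filters are preserved by homomorphic preimages, by intersections, and by directed unions. A class of upward closed sets (upsets) with the first two properties is called a \emph{filter class}, and it is called \emph{finitary} if it also has the third. Further examples come from \emph{$n$-filters}, the upsets which contain the meet of a non-empty finite set $X$ as soon as they contain all meets of at most $n$ elements of $X$. The main theorem of P\v{r}enosil~\cite{prenosil-filter} says that on distributive lattices there is nothing else. The non-trivial finitary filter classes are
\begin{align*}
  \DLclass{0} \subsetneq \DLclass{1} \subsetneq \DLclass{2} \subsetneq \dots \subsetneq \DLclass{\infty},
\end{align*}
  where $\DLclass{n}$ is the class of $n$-filters and $\DLclass{\infty}$ is the class of all upsets.

  What remains of this picture without finitarity? It is shown in~\cite{prenosil-filter} that any further class contains the class $\DLclass{\omega}$ of residually finite upsets, but the classes between $\DLclass{\omega}$ and $\DLclass{\infty}$ are not described there. We prove that filter classes always obey one infinite distributive law, and that no other law holds of their finite joins and arbitrary intersections.

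\begin{theorem*}
  Filter classes of upsets of distributive lattices satisfy the coframe law
\begin{align*}
  \class{K} \vee \bigcap_{i \in I} \class{K}_{i} = \bigcap_{i \in I} (\class{K} \vee \class{K}_{i}).
\end{align*}
  Every complete Boolean algebra is an interval in their lattice, and every coframe embeds into it. In particular, a lattice embeds into it if and only if it is distributive.
\end{theorem*}

  We also solve the problem of axiomatizing $\DLclass{\omega}$, posed in~\cite{prenosil-filter}. The least number of implications which do so is the dominating number $\mathfrak{d}$.

  What happens on Boolean algebras? The classes $\BAclass{n}$ of non-empty $n$-filters are the only non-trivial proper finitary filter classes generated by \emph{prime} upsets~\cite{prenosil-filter}. Even the number of the remaining finitary filter classes was left open. We describe all of them in terms of finite hypergraphs and measure their complexity as follows. Let $\Sub{m}$ be the lattice of all families of subsets of $\{ 1, \dots, m \}$ which contain $\emptyset$ and are closed under unions, and let
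\begin{align*}
  \alg{U} \assign \prod_{m \geq 1} \Sub{m}.
\end{align*}
  The lattice of finitary filter classes over any locally finite variety embeds into $\alg{U}$ (Fact~\ref{fact: upper bound}). Boolean algebras attain this upper bound.

\begin{theorem*}
  For each $n \geq 1$, the lattice of finitary filter classes between $\BAclass{n}$ and $\BAclass{n+1}$ has an interval isomorphic to $\alg{U}$. A non-trivial filter class generated by finitely many non-empty upsets of finite Boolean algebras is finitely axiomatizable if and only if it is one of the classes $\BAclass{n}$.
\end{theorem*}

  The first claim shows that there are continuum many such classes, and it gives a precise form to the conjecture of~\cite{prenosil-filter} that they admit no tractable classification. The second confirms the suspicion expressed there that the classes generated by certain products are not finitely axiomatizable.

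  For meet semilattices, a tractable classification was conjectured in~\cite{prenosil-filter}: each finitary filter class should be axiomatized by substitution instances of the implications which define $n$-filters. This fails even for \emph{logical} classes, i.e.\ those axiomatized without equality, and we locate the point where the failure sets in.

\begin{theorem*}
  Each finitary logical class of upsets of meet semilattices is comparable with each class $\SLclass{n}$ of $n$-filters. Exactly five of them are contained in $\SLclass{2}$. For each $n \geq 2$, the lattice of those between $\SLclass{n}$ and $\SLclass{n+1}$ has $\alg{U}$ as a complete homomorphic image.
\end{theorem*}

  We are not aware of other progress on these problems since~\cite{prenosil-filter}. The companion paper~\cite{prenosil-demorgan} treats logics of upsets of De~Morgan lattices which are determined by prime upsets or by filters, and the chain of the classes $\SLclass{n}$ goes back to Font and Moraschini~\cite{font+moraschini14}. Several of our methods are borrowed from elsewhere. Graph homomorphisms were related to extensions of Belnap--Dunn logic by P\v{r}enosil~\cite{prenosil-belnap}. Graphs and hypergraphs of large girth and chromatic number were used by Caicedo~\cite{caicedo95} and by Ham and Jackson~\cite{ham+jackson18} to obtain a continuum of universal Horn classes and to decide their finite axiomatizability. Encoding union-closed families by structures indexed by finite sets is the method of Adams and Dziobiak~\cite{adams+dziobiak94} for proving that a quasivariety is $Q$-universal. Finally, our use of stationary sets follows the pattern of constructions of rigid Boolean algebras, such as that of Todor\v{c}evi\'{c}~\cite{todorcevic80}.

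\section{Filter classes}

  We keep the notation of~\cite{prenosil-filter}. Thus $\range{n} \assign \{ 1, \dots, n \}$, and $Y \bsubseteq{n} X$ means that $Y \subseteq X$ and $1 \leq \card{Y} \leq n$. For $n \geq 1$, an upset $F$ of a meet semilattice is an \emph{$n$-filter} if $\bigwedge X \in F$ for each non-empty finite $X$ such that $\bigwedge Y \in F$ for all $Y \bsubseteq{n} X$. The \emph{$0$-filters} are the empty and the total upset.

  A \emph{structure} is a pair $\pair{\alg{A}}{F}$, where $\alg{A}$ belongs to a given variety and $F \subseteq \alg{A}$. If $\pair{\alg{A}}{F} \in \class{K}$, we call $F$ a \emph{$\class{K}$-filter}. The class $\class{K}$ is a \emph{filter class} if $\class{K}$-filters are closed under preimages along arbitrary homomorphisms and under arbitrary intersections. It is \emph{finitary} if they are moreover closed under directed unions, and \emph{trivial} if they are all total. It is a \emph{logical class} if it is a filter class and $F$ is a $\class{K}$-filter whenever $h^{-1}[F]$ is one for some surjective homomorphism $h$. The least $\class{K}$-filter containing $X$ is denoted $\Fg_{\class{K}} X$. The filter class generated by some structures consists of the intersections of homomorphic preimages of their designated sets.

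  A \emph{filter implication} $\Eps, \Gamma \vdash \varphi$ consists of a set of equations $\Eps$, a set of terms $\Gamma$, and a term $\varphi$. It holds in $\pair{\alg{A}}{F}$ if each valuation which satisfies $\Eps$ and sends $\Gamma$ into $F$ sends $\varphi$ into $F$. It is \emph{finitary} if $\Eps$ and $\Gamma$ are finite, and \emph{equality-free} if $\Eps = \emptyset$.

\begin{theorem}[{\cite{dellunde+jansana96,stronkowski18}, see~\cite[Section~4]{prenosil-filter}}] \label{thm: implications}
  The (finitary) filter classes are the classes axiomatized by (finitary) filter implications. The (finitary) logical classes are the classes axiomatized by (finitary) equality-free implications.
\end{theorem}

  The classes $\DLclass{\infty}$, $\SLclass{\infty}$, and $\BAclass{\infty}$ consist of distributive lattices with an upset, meet semilattices with an upset, and Boolean algebras with a non-empty upset. There are no constants in the first two signatures. Their subclasses of $n$-filters are $\DLclass{n}$, $\SLclass{n}$, and $\BAclass{n}$. The structure $\BAm{n}$ is the Boolean lattice with $n$ atoms equipped with the set of its non-zero elements.

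  We write $\fg{n}{F}$ for the $n$-filter generated by $F$. An upset $F$ of a distributive lattice or Boolean algebra is \emph{residually finite} if $F = \bigcap_{n \geq 1} \fg{n}{F}$. This is equivalent to being an intersection of homomorphic preimages of upsets of finite algebras~\cite[Section~4]{prenosil-filter}. Such upsets form the subclasses $\DLclass{\omega}$ and $\BAclass{\omega}$. Let us call a non-empty finite set $X$ \emph{$n$-admissible} for $F$ if $\bigwedge Y \in F$ for each $Y \bsubseteq{n} X$.

\begin{theorem}[{\cite[Sections~2.3 and~7]{prenosil-filter}}] \label{thm: known}
  Let $n \geq 1$.
\begin{enumerate}[(i)]
\item If $F$ is an upset of a distributive lattice, then $a \in \fg{n}{F}$ if and only if $\bigwedge X \leq a$ for some set $X$ which is $n$-admissible for $F$.
\item As a filter class, $\BAclass{n}$ is generated by $\BAm{n}$ and $\BAclass{\omega}$ by $\set{\BAm{k}}{k \geq 1}$.
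\end{enumerate}
\end{theorem}

  Filter classes are proper classes, so claims about their lattice are to be read as schemata. Each family of filter classes below is indexed by a set and defined by a single formula with parameters. Meets in this lattice are intersections, and binary joins are also easy to describe.

\begin{fact} \label{fact: joins}
  The $(\class{K} \vee \class{K}')$-filters are the sets $G \cap G'$, where $G$ is a $\class{K}$-filter and $G'$ is a $\class{K}'$-filter. If $\class{K}$ and $\class{K}'$ are finitary, then so is $\class{K} \vee \class{K}'$.
\end{fact}

\begin{proof}
  Such sets are closed under preimages and intersections, and they include all $\class{K}$-filters and all $\class{K}'$-filters. They are exactly the sets $F$ with $F = \Fg_{\class{K}} F \cap \Fg_{\class{K}'} F$. In the finitary case both closure operators commute with directed unions.
\end{proof}

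\begin{fact} \label{fact: finite members}
  Over a locally finite variety, each finitary filter class is determined by its finite members. Each filter class is contained in a finitary filter class with the same finite members.
\end{fact}

\begin{proof}
  By Theorem~\ref{thm: implications}, a structure lies in a finitary filter class if and only if its finitely generated substructures do. If $\class{K}$ is any filter class, then the structures whose finite substructures all lie in $\class{K}$ are closed under preimages, intersections, and directed unions.
\end{proof}

\begin{fact} \label{fact: upper bound}
  The lattice of finitary filter classes over a locally finite variety embeds into $\alg{U}$.
\end{fact}

\begin{proof}
  Up to isomorphism there are countably many finitely generated algebras $\alg{A}_{1}, \alg{A}_{2}, \dots$ in the variety, and they are finite. Choose $m_{1} < m_{2} < \dots$ and regard $\alg{A}_{k}$ as a subset of $\range{m_{k}}$. The sets $\alg{A}_{k} \setminus F$, where $F$ is a $\class{K}$-filter on $\alg{A}_{k}$, form an element of $\Sub{m_{k}}$. This assignment preserves meets, and it preserves joins by Fact~\ref{fact: joins}. Filling the other coordinates with $\{ \emptyset \}$ gives a homomorphism into $\alg{U}$, which is injective by Fact~\ref{fact: finite members}.
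\end{proof}

\section{Filter classes of upsets of distributive lattices}

  All filter classes in this section are subclasses of $\DLclass{\infty}$, not necessarily finitary.

\subsection{The coframe law}

  A \emph{coframe} is a complete lattice in which binary joins distribute over arbitrary meets. Sublocales of a locale are the standard example~\cite{johnstone82}. Filter classes obey the same law because $x \mapsto x \vee b$ is an endomorphism of each distributive lattice.

\begin{theorem}[Coframe law] \label{thm: coframe}
  $\class{K} \vee \bigcap_{i \in I} \class{K}_{i} = \bigcap_{i \in I} (\class{K} \vee \class{K}_{i})$ for all filter subclasses $\class{K}$ and $\class{K}_{i}$ of $\DLclass{\infty}$.
\end{theorem}

\begin{proof}
  Only the right-to-left inclusion for $I \neq \emptyset$ needs proof. Let $F$ be a $(\class{K} \vee \class{K}_{i})$-filter for each $i$. Then $F = G \cap H_{i}$ for $G \assign \Fg_{\class{K}} F$ and $H_{i} \assign \Fg_{\class{K}_{i}} F$. Given $b \in G \setminus F$, the endomorphism $h_{b}(x) \assign x \vee b$ takes values in $G$, so $h_{b}^{-1}[F] = h_{b}^{-1}[H_{i}]$ for each $i$. Hence $h_{b}^{-1}[F]$ is a $\bigcap_{i} \class{K}_{i}$-filter. It contains $F$ and omits $b$, so
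\begin{align*}
  F = G \cap \bigcap \set{h_{b}^{-1}[F]}{b \in G \setminus F}
\end{align*}
  is a $(\class{K} \vee \bigcap_{i} \class{K}_{i})$-filter.
\end{proof}

\subsection{Complete Boolean algebras as intervals}

  Fix a non-trivial complete Boolean algebra $\alg{C}$ and a regular cardinal $\kappa \geq \max(\aleph_{2}, \card{\alg{C}})$. We shall construct a distributive lattice with a family of upsets indexed by $\alg{C}$, rigid enough that no homomorphism can confuse the indices.

  Two standard facts about subsets of $\kappa$ will be used~\cite[Chapter~8]{jech03}. By Fodor's lemma, a function $f$ with $f(\delta) < \delta$ on a stationary set is constant on a stationary subset. By Solovay's theorem, each stationary set is a disjoint union of $\kappa$ stationary sets.

\begin{lemma} \label{lemma: tree}
  There are a partial order $\preceq$ on $\kappa$, a set $S \subseteq \kappa$ of limit ordinals, and a map $\ell\colon \kappa \to \alg{C}$ such that, writing $R_{\alpha} \assign \set{\beta}{\beta \preceq \alpha}$,
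\begin{enumerate}[(i)]
\item $R_{\alpha}$ is a countable closed set of ordinals with least element $0$ and greatest element $\alpha$, on which $\preceq$ agrees with $\leq$,
\item $R_{\delta} \cap \delta$ is cofinal in $\delta$ for each $\delta \in S$,
\item $\ell(0) = \True$, and $\alpha \preceq \beta$ implies $\ell(\beta) \leq \ell(\alpha)$,
\item if $r \leq \ell(\alpha)$, then $\set{\delta \in S}{\alpha \preceq \delta \text{ and } \ell(\delta) = r}$ is stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
  Choose pairwise disjoint unbounded sets $N_{\beta} \subseteq \kappa$ for $\beta < \kappa$, where $N_{\beta}$ consists of successor ordinals greater than $\beta$. The ordinals $\delta$ of cofinality $\omega$ such that $N_{\beta} \cap \delta$ is cofinal in $\delta$ for each $\beta < \delta$ form a stationary set. Inside it choose pairwise disjoint stationary sets $S_{\beta, r}$ for $\beta < \kappa$ and $r \in \alg{C}$, where $S_{\beta, r}$ consists of ordinals greater than $\beta$. Let $S$ be their union.

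  We define $R_{\alpha}$ and $\ell(\alpha)$ by recursion. If $\alpha \in N_{\beta}$, let $R_{\alpha} \assign R_{\beta} \cup \{ \alpha \}$ and $\ell(\alpha) \assign \ell(\beta)$. If $\alpha \in S_{\beta, r}$, pick a sequence $\beta = \alpha_{0} < \alpha_{1} < \dots$ cofinal in $\alpha$ with $\alpha_{k+1} \in N_{\alpha_{k}}$, and let $R_{\alpha} \assign \bigcup_{k} R_{\alpha_{k}} \cup \{ \alpha \}$ and $\ell(\alpha) \assign \ell(\beta) \wedge r$. Otherwise let $R_{\alpha} \assign \{ 0, \alpha \}$ and $\ell(\alpha) \assign \True$.

  By induction, $R_{\alpha}$ is countable and closed, and for each $\beta \in R_{\alpha}$ we have $R_{\beta} = R_{\alpha} \cap (\beta + 1)$ and $\ell(\alpha) \leq \ell(\beta)$. The relation $\beta \in R_{\alpha}$ is thus a partial order with properties (i)--(iii), and $S_{\alpha, r}$ witnesses (iv).
\end{proof}

  For each ultrafilter $\uu$ of $\alg{C}$, the set $T_{\uu} \assign \set{\alpha < \kappa}{\ell(\alpha) \in \uu}$ is a downset with respect to $\preceq$. Two principal upsets of $T_{\uu}$ are either nested or disjoint. The finitely generated upsets of $T_{\uu}$, including $\emptyset$, therefore form a lattice of sets $\alg{D}_{\uu}$. For $q \in \alg{C}$ and $\alpha < \kappa$, define $[q, \alpha] \in \prod_{\uu} \alg{D}_{\uu}$ by
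\begin{align*}
  [q, \alpha]_{\uu} \assign \begin{cases} \set{\beta \in T_{\uu}}{\alpha \preceq \beta} & \text{if } q \in \uu, \\ \emptyset & \text{otherwise.} \end{cases}
\end{align*}
  The meet of $[q, \alpha]$ and $[r, \beta]$ is $[q \wedge r, \beta]$ if $\alpha \preceq \beta$, and it is the bottom element $\False$ if $\alpha$ and $\beta$ are incomparable. Finite joins of such elements thus form a distributive lattice $\alg{L}$.

  Each $x \in \alg{L}$ has a \emph{support} $\supp{x} \in \alg{C}$, characterized by
\begin{align*}
  \supp{x} \in \uu \iff x_{\uu} \neq \emptyset.
\end{align*}
  Namely, $[q, \alpha]$ has support $q \wedge \ell(\alpha)$, and $\supp{x \vee y} = \supp{x} \vee \supp{y}$. For $w \in \alg{C}$ let
\begin{align*}
  F_{w} \assign \set{x \in \alg{L}}{w \leq \supp{x}}.
\end{align*}
  Then $\bigcap_{i} F_{w_{i}} = F_{\bigvee_{i} w_{i}}$. Since $[u, 0]$ has support $u$, we have $F_{u} \subseteq F_{w}$ if and only if $w \leq u$.

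\begin{lemma}[Rigidity] \label{lemma: rigid lattice}
  Let $h\colon \alg{L} \to \alg{D}_{\vv}$ be a homomorphism such that $h(\False) = \emptyset$ and $h(x) \neq \emptyset$ for each $x \in F_{\True}$. Then $h(x) \neq \emptyset$ if and only if $\supp{x} \in \vv$.
\end{lemma}

\begin{proof}
  The set $\set{\supp{x}}{h(x) = \emptyset}$ is closed under finite joins and omits $\True$, so some ultrafilter $\uu$ is disjoint from it. That is, $\supp{x} \in \uu$ implies $h(x) \neq \emptyset$.

  Fix $q \in \uu$ and let $g(\alpha) \assign h([q, \alpha])$ for $\alpha \in T_{\uu}$. These sets are non-empty, they decrease along $\preceq$, and they are disjoint for incomparable arguments. Call $\delta \in S \cap T_{\uu}$ \emph{good} if $\delta \preceq \gamma$ for all $\gamma \in g(\delta)$. We claim that the ordinals in $S \cap T_{\uu}$ which are not good form a non-stationary set.

  Suppose otherwise. Each $g(\alpha)$ has finitely many minimal elements. For a closed unbounded set of ordinals $\delta$, these are smaller than $\delta$ whenever $\alpha < \delta$. Stationarily many such $\delta \in S \cap T_{\uu}$ are not good. For each of them pick $\gamma \in g(\delta)$ with $\delta \notin R_{\gamma}$. Since $R_{\gamma}$ is closed, $R_{\gamma} \cap \delta$ has a greatest element $\beta_{\delta}$. If $\alpha \prec \delta$, then $\gamma \in g(\alpha)$, so some minimal element of $g(\alpha)$ lies in $R_{\gamma} \cap \delta$. It follows that $\beta_{\delta} \in g(\alpha)$ for all $\alpha \prec \delta$. By Fodor's lemma, $\beta_{\delta}$ takes the same value $\beta$ for unboundedly many $\delta$. The set $\set{\alpha \in T_{\uu}}{\beta \in g(\alpha)}$ is a $\preceq$-chain, and it is unbounded in $\kappa$ by Lemma~\ref{lemma: tree}(ii). As $\kappa \geq \aleph_{2}$, some member of this chain has uncountably many predecessors, contrary to Lemma~\ref{lemma: tree}(i). The claim is proved.

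  Take $q \assign \True$. For each $r \in \uu$, Lemma~\ref{lemma: tree}(iv) provides a good $\delta$ with $\ell(\delta) = r$. Since $g(\delta)$ is a non-empty subset of the downset $T_{\vv}$, we get $\delta \in T_{\vv}$, i.e.\ $r \in \vv$. Hence $\uu = \vv$, which proves the right-to-left implication.

  Now suppose that $\supp{x} \notin \vv$ and $\alpha \in h(x)$. Take $q \assign \neg \supp{x}$. By Lemma~\ref{lemma: tree}(iv) there is a good $\delta \succeq \alpha$ with $\ell(\delta) = \ell(\alpha)$. Then $\emptyset \neq h([q, \delta]) \subseteq h(x)$, which is impossible because $x \wedge [q, \delta] = \False$.
\end{proof}

\begin{lemma} \label{lemma: preimages}
  If $h$ is an endomorphism of $\alg{L}$ with $h[F_{\True}] \subseteq F_{w}$, then $h^{-1}[F_{w}] = F_{w'}$ for some $w' \leq w$.
\end{lemma}

\begin{proof}
  Let $w' \assign w \wedge \neg \supp{h(\False)}$. We have $h(x) \in F_{w}$ if and only if $h(x)_{\vv} \neq \emptyset$ for each ultrafilter $\vv \ni w$. This condition is automatic if $\supp{h(\False)} \in \vv$. The remaining ultrafilters are those which contain $w'$. For them Lemma~\ref{lemma: rigid lattice} applies to $x \mapsto h(x)_{\vv}$, and the condition says that $\supp{x} \in \vv$.
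\end{proof}

\begin{theorem}[Intervals of filter subclasses of $\DLclass{\infty}$] \label{thm: intervals}
  Each complete Boolean algebra is isomorphic to an interval in the lattice of filter subclasses of $\DLclass{\infty}$.
\end{theorem}

\begin{proof}
  We may assume that the algebra is the non-trivial algebra $\alg{C}$ fixed above. Let $\class{N}$ be the filter class generated by $\pair{\alg{L}}{F_{\True}}$. Each $F_{w}$ is an $\class{N}$-filter, being the preimage of $F_{\True}$ under $x \mapsto x \vee [\neg w, 0]$. Conversely, by Lemma~\ref{lemma: preimages}, each $\class{N}$-filter on $\alg{L}$ which contains $F_{\True}$ is an intersection of sets $F_{w}$, hence itself of this form.

  For $u \in \alg{C}$, let $\class{K}_{u}$ consist of those $\pair{\alg{A}}{H} \in \class{N}$ for which
\begin{align*}
  h[F_{\True}] \subseteq H \implies h[F_{u}] \subseteq H \qquad \text{for each homomorphism } h\colon \alg{L} \to \alg{A}.
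\end{align*}
  This is a filter class, and $\class{K}_{\True} = \class{N}$. If $h[F_{\True}] \subseteq H$, then $h^{-1}[H] = F_{w}$ for some $w$, and the conclusion of the implication says that $w \leq u$. Therefore $\class{K}_{u} \cap \class{K}_{v} = \class{K}_{u \wedge v}$. Moreover, $\pair{\alg{L}}{F_{w}} \in \class{K}_{u}$ if and only if $w \leq u$: take $h$ to be the identity in one direction and use Lemma~\ref{lemma: preimages} in the other. So $u \mapsto \class{K}_{u}$ is an order embedding.

  Now let $\class{K}$ be any filter class with $\class{K}_{\False} \subseteq \class{K} \subseteq \class{N}$. Then $\Fg_{\class{K}} F_{\True} = F_{u}$ for some $u$. Since preimages of $\class{K}$-filters are $\class{K}$-filters, $\class{K} \subseteq \class{K}_{u}$. Since $F_{\True} = F_{u} \cap F_{\neg u}$, we also have $\class{K} \vee \class{K}_{\neg u} = \class{N}$. Theorem~\ref{thm: coframe} now gives
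\begin{align*}
  \class{K} = \class{K} \vee (\class{K}_{u} \cap \class{K}_{\neg u}) = (\class{K} \vee \class{K}_{u}) \cap (\class{K} \vee \class{K}_{\neg u}) = \class{K}_{u} \cap \class{N} = \class{K}_{u}.
\end{align*}
  The classes $\class{K}_{u}$ thus exhaust the interval between $\class{K}_{\False}$ and $\class{N}$.
\end{proof}

\begin{corollary}[Filter subclasses of $\DLclass{\infty}$]
  A complete lattice admits an embedding into the lattice of filter subclasses of $\DLclass{\infty}$ which preserves binary joins and non-empty meets if and only if it is a coframe. A lattice embeds into this lattice if and only if it is distributive.
\end{corollary}

\begin{proof}
  Both conditions are necessary by Theorem~\ref{thm: coframe}. By Funayama's theorem (\cite{funayama59}, see also~\cite[Section~II.2]{johnstone82}), each coframe embeds into a complete Boolean algebra by a map which preserves finite joins and arbitrary meets. Each distributive lattice embeds into a power set. Now apply Theorem~\ref{thm: intervals}.
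\end{proof}

  In particular, $\DLclass{\infty}$ has a proper class of filter subclasses. We do not know whether each coframe occurs as an interval.

\subsection{Axiomatizing residually finite upsets}

  Below, $f$ and $g$ are functions from positive integers to positive integers. The \emph{dominating number} $\mathfrak{d}$ is the least size of a family of such functions which eventually dominates each such function. It is uncountable and at most $2^{\aleph_{0}}$, and its value is not decided by ZFC~\cite{blass10}.

  Using variables $y$ and $x_{n,i}$ for $n \geq 1$ and $i \in \range{f(n)}$, consider the implication
\begin{align}
  \Big\{ \bigwedge_{i \in \range{f(n)}} x_{n,i} \leq y \Bigm| n \geq 1 \Big\}, ~ \Big\{ \bigwedge_{i \in I} x_{n,i} \Bigm| n \geq 1,\ I \bsubseteq{n} \range{f(n)} \Big\} \vdash y. \tag{$\rho_{f}$}
\end{align}
  It says that $b \in F$ provided that for each $n$ some $n$-admissible set of at most $f(n)$ elements has its meet below $b$. The case $f(n) = n+1$ appears in~\cite[Section~4]{prenosil-filter}. The next lemma, proved by a familiar pigeonhole argument on finitely branching trees, shows that no single $f$ is enough.

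\begin{lemma} \label{lemma: thick}
  For each non-decreasing $g$ there is a non-empty upset of a Boolean algebra which is not residually finite, but which satisfies $(\rho_{f})$ whenever $f(n) \leq g(n)$ for infinitely many $n$.
\end{lemma}

\begin{proof}
  Let $m_{j} \assign j \cdot g(j!)$ and $\Omega \assign \prod_{j \geq 1} \range{m_{j}}$. Our algebra consists of the subsets of $\Omega$ which depend on finitely many coordinates. A \emph{node} of length $k$ is an element of $\prod_{j \leq k} \range{m_{j}}$, and its \emph{cylinder} is the set of its extensions in $\Omega$. A \emph{thick tree} is a non-empty set of nodes, closed under initial segments, in which each node of length $j-1$ has exactly $j$ immediate successors. It has $k!$ nodes of length $k$. A subset of $\Omega$ is \emph{large} if it contains all branches of some thick tree. Let $F$ consist of the elements whose complement is not large. This is an upset with $\Omega \in F$ and $\emptyset \notin F$.

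  The sets $\set{t \in \Omega}{t_{n+1} \neq i}$ for $i \in \range{m_{n+1}}$ have empty intersection. They form an $n$-admissible family, because the branches of a thick tree take at least $n+1$ values at coordinate $n+1$. Thus $\emptyset \in \fg{n}{F}$ for each $n$, and $F$ is not residually finite.

  To verify $(\rho_{f})$, let $b \notin F$ depend on the first $k_{0} \geq 1$ coordinates. Choose $n \geq k_{0}!$ with $f(n) \leq g(n)$, and choose $k \geq k_{0}$ with $k! \leq n < (k+1)!$. We show that no non-empty $X$ with $\card{X} \leq f(n)$ and $\bigwedge X \leq b$ is $n$-admissible.

  Fix a thick tree whose branches avoid $b$, and let $Z$ be the set of its $k!$ nodes of length $k$. Their cylinders are disjoint from $b$. Take $l \geq k$ such that all members of $X$ depend on the first $l$ coordinates. Colour each node of length $l$ which extends a node in $Z$ by some $x \in X$ disjoint from its cylinder. For $j > k$ we have $m_{j} \geq j \cdot g(n) \geq j \cdot \card{X}$. Working down through $j = l, \dots, k+1$, we can therefore give each node of length $j-1$ which extends a node in $Z$ a colour shared by $j$ of its immediate successors.

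  Let $Y \bsubseteq{n} X$ be the set of colours of the nodes in $Z$. Starting from $Z$, following successors of the same colour up to length $l$, and then continuing arbitrarily, we obtain a thick tree whose branches avoid $\bigwedge Y$. Hence $\bigwedge Y \notin F$.
\end{proof}

\begin{theorem}[Axiomatizing $\DLclass{\omega}$] \label{thm: dominating}
  The implications $(\rho_{f})$ axiomatize $\DLclass{\omega}$ relative to $\DLclass{\infty}$. The least cardinality of a set of filter implications which does so is $\mathfrak{d}$.
\end{theorem}

\begin{proof}
  The first claim follows from Theorem~\ref{thm: known}(i). If $f \leq g$ pointwise, then $(\rho_{g})$ entails $(\rho_{f})$. It thus suffices to let $f$ range over the finite modifications of the members of a dominating family, so $\mathfrak{d}$ implications are enough.

  Next, let $\Eps, \Gamma \vdash \varphi$ hold in $\DLclass{\omega}$. Let $\alg{A}$ be the distributive lattice presented by the variables of this implication and the equations $\Eps$, and let $G$ be the upset of $\alg{A}$ generated by $\Gamma$. Each $\fg{n}{G}$ is a $\DLclass{\omega}$-filter, so it contains $\varphi$. By Theorem~\ref{thm: known}(i), there is a set which is $n$-admissible for $G$ and has its meet below $\varphi$. Let $f(n)$ be its size. A valuation in $\pair{\alg{A}'}{F} \in \DLclass{\infty}$ which satisfies the premises induces a homomorphism $\alg{A} \to \alg{A}'$ sending $G$ into $F$, and hence admissible sets to admissible sets. Therefore $(\rho_{f})$ entails $\Eps, \Gamma \vdash \varphi$.

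  Given fewer than $\mathfrak{d}$ implications valid in $\DLclass{\omega}$, choose such an $f$ for each of them. Some non-decreasing $g$ exceeds each of these functions infinitely often. The upset of Lemma~\ref{lemma: thick} then satisfies all of the given implications without being residually finite.
\end{proof}

\section{Filter classes of upsets of meet semilattices}

  In this section, \emph{class} means finitary logical subclass of $\SLclass{\infty}$, and generation and joins refer to such classes.

\subsection{Simplicial complexes}

  The free semilattice over a non-empty finite set $V$ of \emph{vertices} consists of the non-empty subsets of $V$, with union as meet. An upset $\Delta$ of this semilattice is a family closed under non-empty subsets. We call it a \emph{complex} and identify it with the corresponding structure. Its members are \emph{faces}, and the minimal non-empty subsets of $V$ outside $\Delta$ are \emph{holes}. We allow holes of size one. For $n \geq 1$, a complex is an $n$-filter if and only if all of its holes have size at most $n$. Indeed, a finite family of sets whose union contains such a hole has at most $n$ members which already cover it, while the singletons in a larger hole violate the definition.

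  A homomorphism $\sigma$ of free semilattices assigns a non-empty set of vertices to each vertex. We say that a complex $\Sigma$ \emph{separates} a hole $\varphi$ of $\Delta$ if some such $\sigma$ sends all faces of $\Delta$ to faces of $\Sigma$ and sends $\varphi$ to a non-face. A \emph{simplicial map} is a function on vertices which sends faces to faces.

\begin{lemma} \label{lemma: separation}
  Each class is generated by its complexes. A complex belongs to the class generated by a family of complexes if and only if each of its holes is separated by some member of the family.
\end{lemma}

\begin{proof}
  If a finitary equality-free implication fails in $\pair{\alg{S}}{F}$, then it fails in a preimage of $F$ on the free semilattice over its variables. By Theorem~\ref{thm: implications} this proves the first claim. If each hole of $\Delta$ is separated, then $\Delta$ is an intersection of homomorphic preimages of members of the family. If a hole $\varphi$ is not separated, then the implication $\Delta \vdash \varphi$ holds in the family but fails in $\Delta$.
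\end{proof}

\begin{lemma} \label{lemma: hole size}
  Let $\varphi$ be a hole of $\Delta$ of size $n$.
\begin{enumerate}[(i)]
\item Each complex with a hole of size greater than $n$ separates $\varphi$.
\item If $n \geq 2$, then a complex $\Sigma \in \SLclass{n}$ separates $\varphi$ if and only if some simplicial map $\Delta \to \Sigma$ sends $\varphi$ onto a hole of size $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
  (i) Write the larger hole as $\psi = b[\varphi] \cup Z$, where $b$ is injective and $Z \neq \emptyset$ is disjoint from $b[\varphi]$. Let $\sigma(v) \assign \{ b(v) \} \cup Z$ for $v \in \varphi$ and $\sigma(v) \assign Z$ otherwise. Then $\sigma(\varphi) = \psi$. No face contains $\varphi$, so faces are sent to proper subsets of $\psi$.

  (ii) One direction is clear. Conversely, let $\sigma$ witness separation and let $\psi \subseteq \sigma(\varphi)$ be a hole. For each $v \in \varphi$ the set $\sigma(\varphi \setminus \{ v \})$ is a face, so we can pick $f(v) \in \psi$ outside it. These vertices satisfy $f(v) \in \sigma(v)$ and are distinct. As $\card{\psi} \leq n$, we get $f[\varphi] = \psi$ and $\card{\psi} = n$. Choosing any $f(v) \in \sigma(v)$ for $v \notin \varphi$ yields a simplicial map.
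\end{proof}

  Let $\Theta$ be the complex whose faces are two isolated vertices. As a structure, it is $\BAm{2}$ without its top element, an example already considered in~\cite[Section~6]{prenosil-filter}.

\begin{theorem}[Logical subclasses of $\SLclass{2}$] \label{thm: bottom}
  Each class is comparable with each $\SLclass{n}$. The subclasses of $\SLclass{2}$ form a five-element chain: the trivial class, $\SLclass{0}$, $\SLclass{1}$, the class generated by $\Theta$, and $\SLclass{2}$.
\end{theorem}

\begin{proof}
  If $\class{K}$ is non-trivial, it contains a complex with a hole. This complex separates each hole of an empty complex, so $\SLclass{0} \subseteq \class{K}$. If $\class{K} \nsubseteq \SLclass{0}$, it contains a complex with both a hole and a face. This complex separates each hole $\{ v \}$: send $v$ to the hole and all other vertices to the face. Hence $\SLclass{1} \subseteq \class{K}$. If $\class{K} \nsubseteq \SLclass{n}$ for some $n \geq 1$, then $\SLclass{n} \subseteq \class{K}$ by Lemma~\ref{lemma: hole size}(i).

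  Now let $\SLclass{1} \subsetneq \class{K} \subseteq \SLclass{2}$. Restricting a complex in $\class{K}$ to a hole of size two shows that $\Theta \in \class{K}$. Let $\Pi$ be the path with edges $\{ x, z \}$ and $\{ z, y \}$. It separates each hole of size two: map the hole onto $\{ x, y \}$ and all other vertices to $z$. So if $\Pi \in \class{K}$, then $\class{K} = \SLclass{2}$. Otherwise no complex in $\class{K}$ has an induced subcomplex isomorphic to $\Pi$, so the two vertices of each hole of size two lie in different connected components. Then $\Theta$ separates all holes, and $\class{K}$ is generated by $\Theta$. Finally, $\Theta$ does not separate the hole of $\Pi$, since each simplicial map $\Pi \to \Theta$ is constant.
\end{proof}

\subsection{Classes above \texorpdfstring{$\SLclass{2}$}{SL2}}

  Fix $n \geq 3$ and let $d \assign n - 1$. Holes of size $n$ can be told apart by homology in dimension $d$. A complex is \emph{flag} if all of its holes have size two. Below, a \emph{facet} is a face of size $n$, a \emph{cycle} is a simplicial $d$-cycle, and distances are taken in the graph formed by the faces of size two.

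\begin{lemma} \label{lemma: moore}
  For each prime $p$ and each $N$ there is a flag complex $M$ such that
\begin{enumerate}[(i)]
\item each face of $M$ is contained in a facet,
\item $M$ has a non-zero cycle over $\mathbb{F}_{p}$, and each such cycle has a non-zero coefficient at every facet,
\item $M$ has no non-zero cycle over $\mathbb{F}_{q}$ for any prime $q \neq p$,
\item $M$ has $N$ vertices at pairwise distance at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
  Attach a $d$-cell to the sphere $S^{d-1}$ by a map of degree $p$. The resulting Moore space is homotopy equivalent to a finite simplicial complex of dimension $d$~\cite[Theorem~2C.5]{hatcher02}. In the top dimension, homology classes are just cycles. The cycles therefore form a one-dimensional space over $\mathbb{F}_{p}$ and vanish over $\mathbb{F}_{q}$. The subcomplex generated by the support of a non-zero cycle satisfies (i)--(iii). Barycentric subdivision preserves these properties and produces flag complexes. Subdivide until there are $N$ vertices. Since the mesh tends to zero, further subdivisions put these vertices at pairwise distance at least $3$.
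\end{proof}

  Choose distinct primes $p_{m,i}$ for all $m \geq 1$ and $i \in \range{m}$. For each $m$ take pairwise disjoint $n$-element sets $\varphi_{m,1}, \dots, \varphi_{m,m}$ with union $Q_{m}$. Let $M_{m,i}$ be given by Lemma~\ref{lemma: moore} for $p_{m,i}$ and $N \assign (m-1) n + 1$. Rename its vertices so that $\varphi_{m,i}$ is a facet containing one of the $N$ distant vertices and $Q_{m} \setminus \varphi_{m,i}$ consists of the others. Do this so that, for fixed $m$, these complexes share no vertices outside $Q_{m}$. For $X \subseteq \range{m}$ define
\begin{align*}
  W_{m} & \assign \bigcup_{i \in \range{m}} M_{m,i}, & W_{m,X} & \assign W_{m} \setminus \set{\varphi_{m,i}}{i \in X}.
\end{align*}

  Each edge of $M_{m,i}$ inside $Q_{m}$ lies in $\varphi_{m,i}$. Distinct complexes $M_{m,i}$ thus share no edges, and each clique of $W_{m}$ inside $Q_{m}$ lies in some $\varphi_{m,i}$. A clique containing a vertex of $M_{m,i}$ outside $Q_{m}$ is a clique of $M_{m,i}$, because for $k \neq i$ no two vertices of $\varphi_{m,k}$ have a common neighbour in $M_{m,i}$. Hence $W_{m}$ is flag. The holes of $W_{m,X}$ are the holes of $W_{m}$ and the sets $\varphi_{m,i}$ with $i \in X$, so $W_{m,X} \in \SLclass{n}$.

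\begin{lemma}[Rigidity] \label{lemma: rigid complex}
  If $i \in X$ and $W_{m',Y}$ separates the hole $\varphi_{m,i}$ of $W_{m,X}$, then $m' = m$ and $i \in Y \subseteq X$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lemma: hole size}(ii) there is a simplicial map $f\colon W_{m,X} \to W_{m',Y}$ with $f[\varphi_{m,i}] = \varphi_{m',j}$ for some $j \in Y$. Since $W_{m,X}$ contains all edges of $W_{m}$ and $W_{m'}$ is flag, $f$ is also a simplicial map $W_{m} \to W_{m'}$. We claim:
\begin{quote}
  if $f[\varphi_{m,l}] = \varphi_{m',k}$ with $k \in Y$, then $l \in X$, $(m, l) = (m', k)$, and $f$ permutes the facets of $M_{m,l}$.
\end{quote}
  No face of $W_{m,X}$ is mapped onto $\varphi_{m',k}$. Hence $l \in X$, and $\varphi_{m,l}$ is the only facet of $M_{m,l}$ mapped onto $\varphi_{m',k}$. Let $z$ be a non-zero cycle of $M_{m,l}$ over the field with $p_{m,l}$ elements. The cycle $f_{*} z$ then has a non-zero coefficient at $\varphi_{m',k}$. Distinct complexes $M_{m',r}$ share no faces of dimension $d - 1 \geq 1$, so the restriction of $f_{*} z$ to $M_{m',k}$ is a non-zero cycle. By Lemma~\ref{lemma: moore}(iii), $p_{m,l} = p_{m',k}$, i.e.\ $(m, l) = (m', k)$. By Lemma~\ref{lemma: moore}(ii), each facet of $M_{m,l}$ is the image of a facet of $M_{m,l}$. As there are finitely many facets, the claim follows.

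  For $l = i$ the claim shows that $m' = m$, $i = j \in Y$, and $f$ permutes the facets of $M_{m,i}$. So $f$ permutes the vertices of $M_{m,i}$, and hence also the facets of $W_{m}$ contained in this set of vertices. Apart from the facets of $M_{m,i}$, these are exactly the sets $\varphi_{m,k}$ with $k \neq i$. Each $\varphi_{m,k}$ is therefore the image of some $\varphi_{m,l}$. If $k \in Y$, the claim yields $k = l \in X$.
\end{proof}

\begin{theorem}[Logical subclasses of $\SLclass{\infty}$] \label{thm: semilattices}
  For each $n \geq 3$, the lattice of finitary logical classes between $\SLclass{n-1}$ and $\SLclass{n}$ has $\alg{U}$ as a complete homomorphic image. In particular, it has cardinality $2^{\aleph_{0}}$.
\end{theorem}

\begin{proof}
  For $\class{K}$ in this interval let $\pi_{m}(\class{K}) \assign \set{X \subseteq \range{m}}{W_{m,X} \in \class{K}}$. This family contains $\emptyset$ because $W_{m} \in \SLclass{2} \subseteq \class{K}$. It is closed under unions because $W_{m, X \cup Y} = W_{m,X} \cap W_{m,Y}$. We thus get a map $\pi \assign (\pi_{m})_{m \geq 1}$ into $\alg{U}$, which clearly preserves meets.

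  Let $W_{m,X}$ lie in the join of a non-empty family of classes $\class{K}_{j}$ from the interval, and let $i \in X$. By Lemma~\ref{lemma: separation}, the hole $\varphi_{m,i}$ is separated by a complex in some $\class{K}_{j}$. The corresponding preimage is a complex in $\class{K}_{j}$ which contains $W_{m,X}$ and omits $\varphi_{m,i}$. Its intersection with $W_{m}$ has the form $W_{m,Y} \in \class{K}_{j}$ with $i \in Y \subseteq X$. Thus $X$ is a union of members of $\bigcup_{j} \pi_{m}(\class{K}_{j})$, and $\pi$ preserves non-empty joins.

  Given $(\mathcal{Y}_{m})_{m \geq 1} \in \alg{U}$, let $\class{K}$ be generated by $\SLclass{n-1}$ and all $W_{m,Y}$ with $Y \in \mathcal{Y}_{m}$. Suppose that $W_{m,X} \in \class{K}$ and $i \in X$. No complex in $\SLclass{n-1}$ separates $\varphi_{m,i}$, by Lemma~\ref{lemma: hole size}(ii). Lemmas~\ref{lemma: separation} and~\ref{lemma: rigid complex} then give $Y \in \mathcal{Y}_{m}$ with $i \in Y \subseteq X$. Hence $X \in \mathcal{Y}_{m}$. This shows that $\pi$ is surjective, so it also preserves the bottom element.

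  Finally, $\card{\alg{U}} = 2^{\aleph_{0}}$, and there are only countably many finitary implications up to renaming variables.
\end{proof}

  We do not know whether $\alg{U}$ embeds into these intervals. The theorem does suffice to settle the conjecture of~\cite[Section~6]{prenosil-filter}, which concerns \emph{$n$-adjunction}:
\begin{align*}
  \Big\{ \bigwedge_{j \neq i} x_{j} \Bigm| i \in \range{n+1} \Big\} \vdash x_{1} \wedge \dots \wedge x_{n+1}.
\end{align*}

\begin{corollary}
  Continuum many finitary logical subclasses of $\SLclass{3}$ are not axiomatizable by substitution instances of the $n$-adjunction rules.
\end{corollary}

\begin{proof}
  It suffices to show that such instances axiomatize only countably many classes. Substitute terms $t_{i}$ for the variables $x_{i}$. If all variables of some $t_{i}$ occur in the other terms, then the conclusion is one of the premises. Otherwise each $t_{i}$ has a private variable, while each shared variable occurs in every premise. Replace the private variables of $t_{i}$ by $x_{i}$ and the shared ones by $z$. We obtain either $n$-adjunction, or its variant in which $z$ is conjoined to the conclusion and to each premise. The original instance can be recovered by substitution, so it is equivalent to one of these two rules. Now $n$-adjunction entails its variant, which entails $(n+1)$-adjunction on taking $z \assign x_{n+2}$. Each non-empty set of these rules is thus equivalent to a single one of them.
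\end{proof}

\section{Filter classes of upsets of Boolean algebras}

\subsection{Hypergraphs}

  A \emph{hypergraph} $H$ is a non-empty finite set of vertices $V$ with a family of non-empty subsets of $V$, called \emph{edges}. Let $\mathbb{A}(H)$ be the power set algebra of $V$ equipped with the upset $F_{H}$ of all sets which meet every edge. Up to isomorphism, each finite structure in $\BAclass{\infty}$ with more than one element has this form: take as edges the complements of the sets outside the upset. For example, $\BAm{n} = \mathbb{A}(E_{n})$, where $E_{n}$ consists of a single edge on $n$ vertices.

  A \emph{homomorphism} $f\colon G \to H$ is a function on vertices such that the image of each edge \emph{contains} an edge. We say that $G$ \emph{covers} an edge $e$ of $H$ if $f[d] \subseteq e$ for some homomorphism $f\colon G \to H$ and some edge $d$ of $G$. A class of hypergraphs is \emph{closed} if it contains each hypergraph all of whose edges are covered by members of the class.

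\begin{lemma} \label{lemma: covering}
  $\mathbb{A}(H)$ lies in the filter class generated by $\set{\mathbb{A}(G)}{G \in \mathcal{C}}$ if and only if each edge of $H$ is covered by some $G \in \mathcal{C}$.
\end{lemma}

\begin{proof}
  Each set outside $F_{H}$ is contained in $V \setminus e$ for some edge $e$. So $\mathbb{A}(H)$ lies in this filter class if and only if for each edge $e$ there are $G \in \mathcal{C}$ and a Boolean homomorphism $h$ with $h[F_{H}] \subseteq F_{G}$ and $h(V \setminus e) \notin F_{G}$. Such an $h$ has the form $a \mapsto f^{-1}[a]$ for a function $f$ from the vertices of $G$ to $V$. The first condition says that $V \setminus f[d] \notin F_{H}$ for each edge $d$ of $G$, i.e.\ that $f[d]$ contains an edge. The second says that $f[d] \subseteq e$ for some edge $d$.
\end{proof}

\begin{theorem}[Finitary filter subclasses of $\BAclass{\infty}$] \label{thm: hypergraphs}
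  The map $\class{K} \mapsto \set{H}{\mathbb{A}(H) \in \class{K}}$ is an isomorphism between the lattice of finitary filter subclasses of $\BAclass{\infty}$ and the lattice of closed classes of hypergraphs. It sends $\BAclass{n}$ to the class $\mathcal{H}_{n}$ of hypergraphs in which each edge contains an edge of size at most $n$.
\end{theorem}

\begin{proof}
  The first claim follows from Lemma~\ref{lemma: covering} and Fact~\ref{fact: finite members}. For the second, apply Theorem~\ref{thm: known}(ii) and note that $E_{n}$ covers $e$ if and only if $e$ contains an edge of size at most $n$.
\end{proof}

  A hypergraph is \emph{$n$-uniform} if all edges have size $n$. Homomorphisms between $n$-uniform hypergraphs map edges onto edges. A hypergraph is \emph{$c$-colourable} if its vertices can be given $c$ colours so that no edge is monochromatic. A \emph{cycle of length $l$} is a cycle of length $2l$ in the incidence graph of vertices and edges.

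\begin{theorem}[Erd\H{o}s and Hajnal~\cite{erdos+hajnal66}] \label{thm: erdos hajnal}
  For all $n, c, l \geq 2$ there is an $n$-uniform hypergraph which is not $c$-colourable and has no cycles of length at most $l$.
\end{theorem}

\begin{fact} \label{fact: forest}
  Let $W$ be $n$-uniform with no cycles of length at most $l$, and let $G$ have at most $l$ edges. If $G$ has a homomorphism into $W$, then it has one into $E_{n}$.
\end{fact}

\begin{proof}
  Choose an edge of $W$ inside the image of each edge of $G$. The chosen edges contain no cycle, so they can be ordered so that each meets the union of the earlier ones in at most one vertex. We can then map the vertices of $W$ to those of $E_{n}$ so that each chosen edge is mapped bijectively. Compose the two maps.
\end{proof}

\begin{lemma} \label{lemma: antichain}
  For each $n \geq 2$ there are connected $n$-uniform hypergraphs $G_{1}, G_{2}, \dots$, each with at least one edge, such that there are no homomorphisms between distinct ones and each endomorphism of $G_{j}$ is surjective on edges.
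\end{lemma}

\begin{proof}
  Given $G_{1}, \dots, G_{j-1}$, choose $c, l \geq n$ exceeding their numbers of vertices and edges. Let $G_{j}$ be a minimal subhypergraph which is not $c$-colourable of a hypergraph given by Theorem~\ref{thm: erdos hajnal}. By minimality $G_{j}$ is connected. The image of an endomorphism is again not $c$-colourable, so it contains all edges. For $i < j$, a homomorphism $G_{j} \to G_{i}$ would yield a $c$-colouring of $G_{j}$, while a homomorphism $G_{i} \to G_{j}$ would yield an $n$-colouring of $G_{i}$ by Fact~\ref{fact: forest}.
\end{proof}

\begin{theorem}[Intervals of finitary filter subclasses of $\BAclass{\infty}$] \label{thm: boolean interval}
  For each $n \geq 2$, the lattice of finitary filter classes between $\BAclass{n-1}$ and $\BAclass{n}$ has an interval isomorphic to $\alg{U}$.
\end{theorem}

\begin{proof}
  Index the hypergraphs of Lemma~\ref{lemma: antichain} as $G_{m,i}$ with $m \geq 1$ and $i \in \range{m}$. For non-empty $X \subseteq \range{m}$, let $G_{m,X}$ be the disjoint union of the $G_{m,i}$ with $i \in X$. A homomorphism $G_{m',Y} \to G_{m,X}$ exists if and only if $m' = m$ and $Y \subseteq X$. In that case $G_{m,Y}$ covers exactly the edges of the components indexed by $Y$.

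  Let $\mathcal{C}_{0}$ consist of those $H \in \mathcal{H}_{n}$ which either have no edges or have no homomorphism into any $G_{m, \range{m}}$. If $H$ has a homomorphism into some $G_{m, \range{m}}$, then no member of $\mathcal{C}_{0}$ covers an edge of $H$. Hence $\mathcal{C}_{0}$ is closed. It contains $\mathcal{H}_{n-1}$ because each $G_{m, \range{m}}$ is $n$-uniform. Let $\mathcal{C}_{1} \subseteq \mathcal{H}_{n}$ be the closed class generated by $\mathcal{C}_{0}$ and all $G_{m,i}$. It contains each $G_{m,X}$.

  We claim that each $H \in \mathcal{C}_{1} \setminus \mathcal{C}_{0}$ generates the same closed class as some $G_{m,X}$. There is a homomorphism $g\colon H \to G_{m, \range{m}}$ for some $m$. By Lemma~\ref{lemma: covering}, each edge of $H$ is covered by some $G_{m',i}$, and necessarily $m' = m$. Let $X \neq \emptyset$ be the set of all $i$ such that $G_{m,i}$ has a homomorphism into $H$. Then $G_{m,X}$ covers each edge of $H$.

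  For the converse, note that for each $f\colon G_{m,i} \to H$ the composite $g \circ f$ is an endomorphism of $G_{m,i}$. The image under $g$ of each edge of $H$ therefore contains an edge of $G_{m,X}$. Redefining $g$ arbitrarily at the vertices which it sends outside $G_{m,X}$, we get a homomorphism $g'\colon H \to G_{m,X}$. Given $i \in X$, pick $f\colon G_{m,i} \to H$. Each edge of $G_{m,i}$ has the form $g[f[d]]$ for some edge $d$. The set $f[d]$ contains an edge $e$ of $H$, and $g'[e] \subseteq g[f[d]]$. Thus $H$ covers each edge of $G_{m,X}$, which proves the claim.

  Consequently, the map which sends a closed class $\mathcal{C}$ between $\mathcal{C}_{0}$ and $\mathcal{C}_{1}$ to the sequence of families $\{ \emptyset \} \cup \set{X}{G_{m,X} \in \mathcal{C}}$ is an order embedding. By the first two paragraphs, $G_{m,X}$ lies in the closed class generated by $\mathcal{C}_{0}$ and some hypergraphs $G_{m',Y}$ if and only if $X$ is a union of sets $Y$ for which $G_{m,Y}$ is among these generators. The image of the embedding is therefore exactly $\alg{U}$.
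\end{proof}

  Together with Fact~\ref{fact: upper bound}, this yields the following.

\begin{corollary}
  For each $n \geq 1$ there are exactly $2^{\aleph_{0}}$ finitary filter classes between $\BAclass{n}$ and $\BAclass{n+1}$. A lattice embeds into their lattice if and only if it embeds into $\alg{U}$. In particular, the lattice of finitary filter classes over any locally finite variety embeds into it.
\end{corollary}

\subsection{Axiomatizability}

  A filter class is \emph{finitely generated} if it is generated by finitely many finite structures, and \emph{finitely axiomatizable} if it is axiomatized by finitely many finitary filter implications. These two properties single out the $n$-filters with no assumption of primality.

\begin{theorem}[Finitely axiomatizable subclasses of $\BAclass{\infty}$]
  The non-trivial filter subclasses of $\BAclass{\infty}$ which are both finitely generated and finitely axiomatizable are precisely the classes $\BAclass{n}$ for $n \geq 1$.
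\end{theorem}

\begin{proof}
  The class $\BAclass{n}$ is generated by $\BAm{n}$. It is axiomatized relative to $\BAclass{\infty}$ by $n$-adjunction~\cite[Fact~2.1]{prenosil-filter}.

  Conversely, let $\class{K}$ be non-trivial, generated by the structures $\mathbb{A}(G)$ for $G$ in a finite family $\mathcal{C}$, and axiomatized by implications in at most $k \geq 1$ variables. We may assume that no edge of a member of $\mathcal{C}$ contains another. Let $d$ be an edge of the largest size $n$ occurring in $\mathcal{C}$, say in $G_{0}$. Then $\class{K} \subseteq \BAclass{n}$. It suffices to find a member of $\mathcal{C}$ which has an edge and a homomorphism into $E_{n}$, since then $\BAm{n} \in \class{K}$ by Lemma~\ref{lemma: covering}. For $n = 1$ we may take $G_{0}$.

  For $n \geq 2$, let $l \geq 2$ bound the numbers of edges of the members of $\mathcal{C}$. Take an $n$-uniform hypergraph $W$ which is not $2^{k}$-colourable and has no cycles of length at most $l$. Each $k$-generated substructure of $\mathbb{A}(W)$ is isomorphic to some $\mathbb{A}(H)$, where the edges of $H$ are the images of the edges of $W$ under a surjection onto at most $2^{k}$ vertices. All edges of $H$ have size at most $n$, and one of them is a singleton $\{ v \}$.

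  Given an edge $e$ of $H$, map $d$ onto $e$ and all other vertices of $G_{0}$ to $v$. This is a homomorphism, because each other edge of $G_{0}$ has a vertex outside $d$. So $G_{0}$ covers each edge of $H$, and $\mathbb{A}(H) \in \class{K}$. Since the axioms involve at most $k$ variables, it follows that $\mathbb{A}(W) \in \class{K}$. Some member of $\mathcal{C}$ therefore covers an edge of $W$. By Fact~\ref{fact: forest} it has a homomorphism into $E_{n}$.
\end{proof}

\begin{corollary}
  For $m > n \geq 1$, the filter class generated by $\BAm{m} \times \BAm{n}$ is not finitely axiomatizable.
\end{corollary}

\begin{proof}
  The corresponding hypergraph is the disjoint union of $E_{m}$ and $E_{n}$. It does not lie in $\mathcal{H}_{m-1}$ and has no homomorphism into $E_{m}$, so the class is not of the form $\BAclass{r}$.
\end{proof}

  It remains to answer the questions about $\BAclass{\omega}$ raised in~\cite[Section~7]{prenosil-filter}.

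\begin{theorem}[Axiomatizing $\BAclass{\omega}$]
  The implications $(\rho_{f})$ axiomatize $\BAclass{\omega}$ relative to $\BAclass{\infty}$, and the least cardinality of a set of filter implications which does so is $\mathfrak{d}$. Moreover, $\BAclass{\omega}$ is the logical class generated by $\set{\BAm{n}}{n \geq 1}$.
\end{theorem}

\begin{proof}
  For the first claim, repeat the proof of Theorem~\ref{thm: dominating} with the Boolean algebra presented by $\Eps$ and the upset generated by $\Gamma \cup \{ \True \}$. Lemma~\ref{lemma: thick} already provides a structure in $\BAclass{\infty}$.

  For the second claim, substitute $x_{n,1} \wedge (y \vee \neg \bigwedge_{i} x_{n,i})$ for each $x_{n,1}$ in $(\rho_{f})$. The equational premises become identities of Boolean algebras and can be dropped. The substitution does not change any valuation which satisfies these premises, so the resulting equality-free implication is equivalent to $(\rho_{f})$. The class $\BAclass{\infty}$ is itself axiomatized by $\emptyset \vdash \True$ and $x \vdash x \vee y$. Hence $\BAclass{\omega}$ is a logical class. By Theorem~\ref{thm: known}(ii) it is the least one which contains each $\BAm{n}$.
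\end{proof}

\begin{thebibliography}{99}

\bibitem{adams+dziobiak94}
M.~E. Adams and W.~Dziobiak, \emph{$Q$-universal quasivarieties of algebras}, Proc. Amer. Math. Soc. \textbf{120} (1994), 1053--1059.

\bibitem{blass10}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{caicedo95}
X.~Caicedo, \emph{Finitely axiomatizable quasivarieties of graphs}, Algebra Universalis \textbf{34} (1995), 314--321.

\bibitem{dellunde+jansana96}
P.~Dellunde and R.~Jansana, \emph{Some characterization theorems for infinitary universal Horn logic without equality}, J. Symbolic Logic \textbf{61} (1996), 1242--1260.

\bibitem{erdos+hajnal66}
P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{font+moraschini14}
J.~M. Font and T.~Moraschini, \emph{Logics of varieties, logics of semilattices and conjunction}, Log. J. IGPL \textbf{22} (2014), 818--843.

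\bibitem{funayama59}
N.~Funayama, \emph{Imbedding infinitely distributive lattices completely isomorphically into Boolean algebras}, Nagoya Math. J. \textbf{15} (1959), 71--81.

\bibitem{ham+jackson18}
L.~Ham and M.~Jackson, \emph{Axiomatisability and hardness for universal Horn classes of hypergraphs}, arXiv:1704.02099.

\bibitem{hatcher02}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{jech03}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{johnstone82}
P.~T. Johnstone, \emph{Stone Spaces}, Cambridge University Press, 1982.

\bibitem{prenosil-filter}
A.~P\v{r}enosil, \emph{Filter classes of upsets of distributive lattices}, arXiv:2111.09806.

\bibitem{prenosil-belnap}
A.~P\v{r}enosil, \emph{The lattice of super-Belnap logics}, arXiv:2111.09818.

\bibitem{prenosil-demorgan}
A.~P\v{r}enosil, \emph{Logics of upsets of De Morgan lattices}, arXiv:2112.03884.

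\bibitem{stronkowski18}
M.~M. Stronkowski, \emph{Axiomatizations of universal classes through infinitary logic}, Algebra Universalis \textbf{79} (2018).

\bibitem{todorcevic80}
S.~Todor\v{c}evi\'{c}, \emph{Very strongly rigid Boolean algebras}, Publ. Inst. Math. (Beograd) \textbf{27(41)} (1980), 267--277.

\end{thebibliography}

\end{document}
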